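\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathfrak D}
\newcommand{\I}{\mathcal I}
\newcommand{\GSOo}{\mathrm{GSO}[<]}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\code}{\mathrm{code}}
\renewcommand{\phi}{\varphi}

\title{Order-Invariant Guarded Second-Order Logic\\ Has an Effective Syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sentences that use an auxiliary linear order without depending on it
cannot be recursively enumerated. We show that for monadic second-order logic
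with quantification over sets of tuples (MSO$_2$, or guarded second-order
logic), the properties that these sentences define nevertheless form a logic,
over the class of all finite structures. There is an algorithm that turns any
sentence into an order-invariant one, and the two agree on every structure on
which the order made no difference. It follows that structures of the same
order-invariant type, of large enough rank, can be ordered so that they
become equivalent. Over uniformly sparse structures the results hold for
plain MSO.
\end{abstract}

\section{Introduction}

A sentence is \emph{order-invariant} if it mentions a linear order, but its
truth in a finite structure is the same for all orders. Such sentences
describe computations that have to store their input in some order and whose
answer must not depend on it. They have a well-known defect. By Trakhtenbrot's
theorem they are not recursively enumerable, already for first-order logic
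(FO), cf.~\cite{FMT}. So one asks whether the order-invariant
\emph{properties} have an \emph{effective syntax}: is there a decidable set of
invariant sentences that expresses all of them? For least-fixpoint logic this
is the question of whether there is a logic for polynomial time \cite{Gur}.

For monadic second-order logic (MSO) there used to be a candidate. Courcelle
\cite{Cou} proved that over trees, order-invariant MSO is the same as MSO with
modulo counting (CMSO). This was extended to bounded treewidth
\cite{BS,BP,EFG}, and to graphs without a $K_{3,\ell}$ minor, planar graphs
among them \cite{EFG}. These proofs define a tree decomposition whose parts
overlap in boundedly many elements. Definable decompositions have recently been
found for bounded cliquewidth too \cite{Sie}. In general, however, CMSO is too
weak, as Ganzow and Rubin showed \cite{GR}. Elberfeld, Frickenschmidt and Grohe
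\cite{EFG} raise the question of finding a logic equivalent to order-invariant
MSO, and note that none is known over general structures.

The same difficulty appears at the level of types. Barcel\'o and Libkin
\cite{BL}, and also \cite{EFG}, showed that two structures have the same
order-invariant type exactly when one can be transformed into the other by a
finite sequence of steps, each of which either changes the order or passes to
an equivalent ordered structure. This characterization says nothing about the
intermediate structures, which may be unrelated to the two given ones.

We resolve both problems, over all finite structures, for the version of MSO
that can quantify over sets of edges or tuples. It is known as MSO$_2$ or as
guarded second-order logic (GSO). Our results are these.
\begin{enumerate}
\item We give an algorithm that transforms a GSO sentence $\phi$ with an order
  into an order-invariant sentence $\phi^*$, which is true if all orders
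  satisfy $\phi$ and false if none does.
\item We draw three consequences.
  \begin{enumerate}
  \item Order-invariant GSO has an effective syntax. One syntax serves for
    invariance over every class of finite structures.
  \item At a computable cost in quantifier rank, the characterization of
    invariant types needs no intermediate structures.
  \item The same holds for plain MSO over uniformly sparse structures. These
    include all classes of graphs of bounded degeneracy, and in particular all
    classes that exclude a minor.
  \end{enumerate}
\end{enumerate}

\noindent The idea is as follows. A depth-first forest orders a graph up to the
arrangement of sibling subtrees, as used in \cite{BC}. It would be enough to
sort the siblings by their types. But the type of a subtree depends on how its
own subtrees were sorted, and a formula can neither follow this recursion nor
guess its outcome, since the number of types is unbounded. We cut the recursion
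short. Where a large part of the graph lies behind a small separator, we write
its type into it, in unary. What remains is so well connected that \emph{any}
order defines arithmetic on it. With arithmetic, a formula can run a tree
canonization algorithm, whose result does not depend on the order.

\paragraph{Organization.} Section~\ref{prelim-sec} fixes the terminology.
Section~\ref{types-sec} states the main theorem and derives its consequences.
In Section~\ref{cert-sec} the theorem is reduced to the existence of certain
certificates, which are constructed in Section~\ref{exist-sec}. The lemma on
arithmetic is proved in the appendix.

\section{Preliminaries}
\label{prelim-sec}

Vocabularies are finite and relational, and structures are finite. A
\emph{fact} of a structure $\A$ is a pair $(R,\bar a)$ with $\bar a\in R^\A$.
In GSO, variables range over elements, facts, sets of elements and sets of
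facts. Besides equality and membership, atomic formulae say that a fact belongs
to $R$, or that an element is the $i$th entry of a fact. In other words, GSO is
MSO over the \emph{incidence structure} of $\A$; see \cite{CE,GHO}. The logic
$\GSOo$ also has atomic formulae $x<y$ for a linear order on the elements. The
pairs in the order are not facts.

We put $\tow(0,x)=x$ and $\tow(k+1,x)=2^{\tow(k,x)}$. A function is
\emph{elementary} if it is bounded by $\tow(k,\cdot)$ for some $k$. Logarithms
are in base 2.

\paragraph{Types and games.} We write $(\A,<)\equiv_k(\B,<')$ if the two
ordered structures agree on all $\GSOo$ sentences of quantifier rank at most
$k$. This is characterized by the $k$-round Ehrenfeucht--Fra\"\i ss\'e game for
MSO on the incidence structures \cite{FMT}. One can compute a finite list of
sentences that contains, up to equivalence, all those of rank at most $k$.

\paragraph{Invariant sentences.} A $\GSOo$ sentence is \emph{invariant over} a
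class $\D$ if on each $\A\in\D$ it has the same truth value for all linear
orders. It is \emph{order-invariant} if it is invariant over all finite
structures, and then we write $\A\models\phi$ without naming an order.
Following \cite{BL}, the \emph{rank-$k$ invariant type} of $\A$ is the set of
order-invariant sentences of rank at most $k$ that are true in $\A$.

\begin{example}
Take the complete bipartite graph with sides $H$ and $U$, and any order. A
formula can guess a set of edges that joins the successive vertices of $U$ to
the successive vertices of $H$, cyclically. So it can test whether $|H|$
divides $|U|$, which is essentially the property used in \cite{GR}. It can also
read a set of edges as an $|H|$-bit number at each vertex of $U$, and so count
modulo $2^{|H|}$. The amount of counting that an order provides thus grows with
the connectivity of the graph.
\end{example}

\section{An Effective Syntax and Invariant Types}
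\label{types-sec}

The main theorem says that invariant sentences can simulate the choice of one
order on each structure.

\begin{theorem}\label{main-thm}
There is an algorithm that, given $\GSOo$ sentences $\phi_1,\dots,\phi_m$,
outputs order-invariant $\GSOo$ sentences $\phi_1^*,\dots,\phi_m^*$ with the
following property. Every finite structure $\A$ has a linear order $<$ such
that
$$\A\models\phi_i^*\ \Longleftrightarrow\ (\A,<)\models\phi_i
\qquad\text{for all } i\le m.$$
\end{theorem}

The proof takes up Sections~\ref{cert-sec} and~\ref{exist-sec}. We first give
the consequences.

\begin{corollary}\label{syntax-cor}
There is a decidable set $\mathcal S$ of order-invariant sentences such that,
for every class $\D$, every $\GSOo$ sentence $\phi$ that is invariant over $\D$
is equivalent over $\D$ to a member of $\mathcal S$. This member can be
computed from $\phi$ alone.
\end{corollary}

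\begin{proof}
Use Theorem~\ref{main-thm} with $m=1$, and let $\mathcal S$ consist of the
sentences $\phi^*\wedge(\phi\vee\neg\phi)$. The second conjunct displays
$\phi$, so membership is decided by running the algorithm.
\end{proof}

The next corollary removes the intermediate structures from the
characterization in \cite{BL,EFG}.

\begin{corollary}\label{flip-cor}
From a vocabulary and a number $k$ one can compute a number $k'$ such that each
of the following statements implies the next:
\begin{enumerate}
\item $\A$ and $\B$ have the same rank-$k'$ invariant type.
\item $(\A,<)\equiv_k(\B,<')$ for some linear orders $<$ and $<'$.
\item $\A$ and $\B$ have the same rank-$k$ invariant type.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main-thm} to a list of all sentences of rank at most $k$,
and let $k'$ bound the ranks of the outputs. Under (1), the orders that the
theorem provides for $\A$ and $\B$ satisfy (2). That (2) implies (3) is
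immediate.
\end{proof}

Consequently, a single game on two ordered structures is a complete method for
showing that two classes cannot be separated.

\begin{corollary}\label{sep-cor}
Let $\D_1$ and $\D_2$ be classes of structures. Some order-invariant sentence
is true on $\D_1$ and false on $\D_2$ iff there is a $k$ such that
$(\A,<)\not\equiv_k(\B,<')$ for all $\A\in\D_1$, all $\B\in\D_2$ and all orders.
\end{corollary}

\begin{proof}
The rank of a separating sentence is such a $k$. Conversely, let $\phi$ define
the union of the $\equiv_k$-classes of all orderings of members of $\D_1$. It
holds for all orders on members of $\D_1$, and for no order on a member of
$\D_2$. So $\phi^*$ separates the classes.
\end{proof}

A structure is \emph{uniformly $d$-sparse} if each of its substructures with
$n$ elements has at most $dn$ facts. Courcelle's sparseness theorem
(\cite{Cou14}; see \cite[Chapter~9]{CE}) gives, effectively in $d$ and the
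vocabulary, an MSO transduction that extends each such structure to its
incidence structure. Translating $\phi_i^*$ back along it yields the following.

\begin{corollary}
For every $d$, Theorem~\ref{main-thm} and
Corollaries~\ref{syntax-cor}--\ref{sep-cor} hold with MSO in place of GSO, when
all structures, including those in the definition of order-invariance, are
taken to be uniformly $d$-sparse.
\end{corollary}

\section{Invariant Sentences from Certificates}
\label{cert-sec}

It suffices to prove Theorem~\ref{main-thm} for vertex-colored undirected
graphs. Indeed, represent $\A$ by a graph $G_\A$ that has a vertex for each
element and each fact, and a path of length two from each fact to its $i$th
entry, whose middle vertex has color $i$. Further colors mark the elements and
the facts of each relation. A sentence about $(\A,<)$ translates into one about
$G_\A$ that reads the order only on the elements. Conversely, the vertices and
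edges of $G_\A$ are boundedly many copies of elements and facts, and an order
of $\A$ orders them lexicographically. So an order-invariant sentence about
$G_\A$ translates into one about $\A$.

From now on we fix the set of colors and a number $q$ that bounds the ranks of
the $\phi_i$, and $G$ is a colored graph with vertex set $V$. For
$Z\subseteq V$, the \emph{neighborhood} $N(Z)$ consists of the vertices outside
$Z$ that are adjacent to a vertex of $Z$.

\paragraph{Types of sets.} Let $Z\subseteq V$ be linearly ordered, and let
$N(Z)$ be enumerated as $h_1,\dots,h_d$. Consider the structure that consists
of $Z$ and all edges with an end in $Z$, with incidence, colors, order, and for
each $i\le d$ a unary predicate for the edges that end in $h_i$. The
\emph{type} of $Z$ is the rank-$q$ MSO type of this structure. The usual count
of types gives a nondecreasing elementary function $\tau$, determined by $q$
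and the number of colors, such that there are at most $\tau(d)$ of them. For
each $d$ we number these types by distinct numbers from $\{1,\dots,\tau(d)\}$.

Suppose that $Z$ is partitioned into a set $Z_0$ and intervals $Z_1,\dots,Z_r$,
with no edges between different intervals. The \emph{skeleton} of this
partition records $d$, the sequence in which the vertices of $Z_0$ and the
intervals occur, the colors on $Z_0$, the edges from $Z_0$ to $Z_0\cup N(Z)$,
and the enumerated sets $N(Z_i)\subseteq Z_0\cup N(Z)$. It refers to vertices
by their positions. We use the following standard composition lemma,
cf.~\cite{Mak}.

\begin{lemma}\label{comp-lemma}
The type of $Z$ is determined by the skeleton and the types of $Z_1,\dots,Z_r$.
\end{lemma}

\begin{proof}
The duplicator copies moves on $Z_0$ and on the edges recorded in the skeleton,
and follows a winning strategy on each interval with its edges. Incidences
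between the edges of an interval and $Z_0\cup N(Z)$ are preserved because the
unary predicates are.
\end{proof}

\paragraph{Anchored sets.} A set $W$ \emph{cuts off} a vertex $x$ from a set
$H$ if every path from $x$ to $H$ meets $W$. In particular, $W$ cuts off its
own vertices. Let $r_H(Y)$ be the largest number of disjoint paths from $Y$ to
$H$. We call $X$ \emph{$k$-anchored at $H$} if
$$|Y|\le\tow(k,r_H(Y))\qquad\text{for all }Y\subseteq X.$$
By Menger's theorem this holds iff no set $W$ cuts off more than $\tow(k,|W|)$
vertices of $X$ from $H$. We call $H$ a \emph{hub} if at least $|H|$ components
of $G-H$ have neighborhood $H$.

\begin{lemma}\label{arith-lemma}
For each $k$ there are $\GSOo$ formulae, obtained effectively, that do the
following in every ordered graph and for every hub $H$.
\begin{enumerate}
\item If $X$ is $k$-anchored at $H$, they express any given logspace property
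  of an ordered structure with universe $X$ whose relations are given by
  $\GSOo$ formulae.
\item For arbitrary $X$, they express that $X$ is $k$-anchored at $H$.
\end{enumerate}
\end{lemma}

The proof is in the appendix.

\paragraph{Forests, groups and petals.} Let $T$ be a depth-first forest of $G$,
that is, a rooted spanning forest such that each edge of $G$ joins a vertex to
one of its ancestors. A \emph{cone} $S$ consists of a vertex, its \emph{head},
and all its descendants. It is a component of $G-N(S)$. The set $N(S)$ is a
chain of ancestors of the head, which ends with the parent of the head if there
is one. We always enumerate such chains from the top.

A \emph{group} $\Gamma$ is the set of all cones that have a given neighborhood
$N(\Gamma)$. We also write $\Gamma$ for the union of these cones. The group is
\emph{big} if it has more than $|N(\Gamma)|$ members, and then $N(\Gamma)$ is a
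hub. Members of big groups are called \emph{petals}. The components of $G$ form
a big group with empty neighborhood.

The \emph{layer} $L_P$ of a petal $P$ consists of the vertices of $P$ that lie
in no smaller petal. It is a subtree of $T$ that contains the head of $P$. The
rest of $P$ is a disjoint union of big groups whose neighborhoods meet $L_P$
and lie in $L_P\cup N(P)$. We call these the \emph{groups of $P$}. Let $J_P$ be
the graph obtained from $G[L_P\cup N(P)]$ by turning $N(\Gamma)$ into a clique
for each group $\Gamma$ of $P$.

Given a set $D$ of edges, let $\odd(S)$ be the set of those $h\in N(S)$ that
are joined to the cone $S$ by an odd number of edges of $D$. We say that $D$ is
\emph{separating} if, in each group that is not big, the members have distinct
sets $\odd(S)$. Such a $D$ gives a linear order $\prec$ on each
$L_P\cup N(P)$. Ancestors precede descendants. Two incomparable vertices lie in
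cones $S\ne S'$ whose heads are siblings, and neither cone is a petal. We then
compare the distinct pairs $(N(S),\odd(S))$ and $(N(S'),\odd(S'))$
lexicographically.

\paragraph{Certificates.} A certificate will consist of a depth-first forest
$T$, a separating set $D$, a set $C\subseteq V$ that contains the heads of all
petals, a set $O$ of big groups, called \emph{open}, and a set $M\subseteq V$.
We need some notions derived from these data.

For a petal $P$, put $C_P=C\cap L_P$ and $X_P=C_P\cup N(P)$. A group of $P$ is
\emph{exposed} if its neighborhood lies in $X_P$. We require that each open
group is an exposed group of some petal. Let $U\ne\emptyset$ be the union of
all components of $J_P-X_P$ that have a given neighborhood $N$ in $J_P$. The
set $U$, together with the groups of $P$ whose neighborhoods meet $U$, is a
\emph{region} of $P$. Since each $N(\Gamma)$ is a clique of $J_P$, every group
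of $P$ that is not exposed lies in exactly one region, and the neighborhood of
the region in $G$ is $N$. Thus $P\setminus C_P$ is partitioned into regions and
exposed groups, with no edges between them. The \emph{boxes} of $P$ are its
regions and those of its exposed groups that are not open.

Each box gets some vertices on which a number can be written. Define
$$F(P)=C_P\cup\bigcup_{\Gamma\text{ an open group of }P}F(\Gamma),\qquad
F(\Gamma)=\bigcup_{P'\in\Gamma}F(P').$$
The \emph{pool} of a region is the set $U$ above. The pool of a box that is a
group $\Gamma$ is $F(\Gamma)$. Different boxes have disjoint pools. Indeed, the
pool of a region lies in its own layer and avoids $C$, while a vertex in the
pool of $\Gamma$ lies in $C$, and $\Gamma$ is the smallest big group that
contains it and is not open. The \emph{tokens} of a box are the vertices of $M$
in its pool. Finally, the \emph{kernel} of a petal is
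$$K(P)=C_P\cup\{\text{tokens of boxes of }P\}\cup
\bigcup_{\Gamma\text{ an open group of }P}K(\Gamma),\qquad
K(\Gamma)=\bigcup_{P'\in\Gamma}K(P').$$
Note that $F(P)\subseteq K(P)\subseteq P$.

\begin{definition}
The data $(T,D,C,O,M)$ form a \emph{$k$-certificate} if, in addition to the
requirements above, every box has a token and $K(P)$ is $k$-anchored at $N(P)$
for every petal $P$.
\end{definition}

This definition does not refer to any order of $G$.

\paragraph{Codes and compatible orders.} The \emph{code} of a petal $P$ is an
unordered labeled tree, taken up to isomorphism. Refer to the vertices of $X_P$
by their positions under $\prec$. The label of the root gives $|N(P)|$, the
colors of the vertices of $C_P$, and the edges of $G$ from $C_P$ to $X_P$. It
also lists, in lexicographic order, the boxes of $P$, giving for each its
neighborhood, its kind (region or group) and its number of tokens. For each
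member $P'$ of each open group $\Gamma$ of $P$, the root has the subtree
$\code(P')$, attached by an edge labeled $N(\Gamma)$.

By Lindell's theorem \cite{Lin}, one can compute in logarithmic space, from a
rooted tree, a string that is equal for two trees iff they are isomorphic.
Labels can be encoded by attaching further subtrees. We order codes by
comparing these strings lexicographically. Two members of the same big group
are \emph{twins} if their codes are equal.

A linear order of $V$ is \emph{compatible} with a certificate if it arises from
the following rules, applied first to the group of components.
\begin{itemize}
\item A big group lists its members one after another, by nondecreasing code.
\item A petal $P$ lists $C_P$ according to $\prec$, and then its regions and
  exposed groups, sorted lexicographically by neighborhood. A region precedes a
  group with the same neighborhood.
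\item A region lists its pool according to $\prec$, and then its groups, sorted
  by neighborhood.
\end{itemize}
Neighborhoods are enumerated according to $\prec$. The only freedom in these
rules is the arrangement of twins. A certificate is \emph{sound} if there is a
compatible order in which any two twins have the same type.

\begin{lemma}\label{sound-lemma}
All orders that are compatible with a sound certificate give the same type to
each petal, and to $V$.
\end{lemma}

\begin{proof}
Let $<_1$ witness soundness and let $<_2$ be compatible. We use induction on
the petal $P$. Each member of a group of $P$ has the same type in both orders,
and twins have equal types. So each group of $P$ shows the same sequence of
types in both orders. Apply Lemma~\ref{comp-lemma} with $Z_0=L_P$ and these
members as the intervals. For $V$, take $Z_0=\emptyset$ and the components.
\end{proof}

Two lemmas carry the proof.

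\begin{lemma}\label{def-lemma}
Given $k$, one can compute $\GSOo$ formulae that, in every ordered graph, say
that $(T,D,C,O,M)$ is a $k$-certificate, and if it is, define a compatible
order and say whether twins have equal types in that order.
\end{lemma}

\begin{lemma}\label{exist-lemma}
From $q$ and the number of colors one can compute a $k$ such that every colored
graph has a sound $k$-certificate.
\end{lemma}

Let us first see how Theorem~\ref{main-thm} follows. Take $k$ from
Lemma~\ref{exist-lemma}. For $w\in\{0,1\}^m$, let $\chi_w$ say that there is a
$k$-certificate such that, in the compatible order defined by
Lemma~\ref{def-lemma}, twins have equal types and $\phi_1,\dots,\phi_m$ have
the truth values $w$. Suppose that $(G,<)\models\chi_w$. The witness is a sound
certificate. Any other order $<'$ defines another order compatible with it, so
by Lemma~\ref{sound-lemma} the same witness shows $(G,<')\models\chi_w$. Hence
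$\chi_w$ is order-invariant. By Lemmas~\ref{exist-lemma} and~\ref{sound-lemma},
every graph satisfies some $\chi_w$. Let $\phi_i^*$ say that $w_i=1$ for the
lexicographically first $w$ such that $\chi_w$ holds. A compatible order of a
witness for this $\chi_w$ is the order that the theorem asks for.

\medskip
We now prove Lemma~\ref{def-lemma}.

\begin{proof}[Proof of Lemma~\ref{def-lemma}]
The forest is given by its edges and roots, a cone by its head, and $O$ by the
heads of the members of its groups. Ancestors, cones, groups and neighborhoods
are definable. A group is not big iff one can choose an edge from each member
to $N(\Gamma)$ so that the ends in $N(\Gamma)$ are distinct. So petals, layers,
the graphs $J_P$, regions and boxes are definable. The order lets us express
parity, and hence that $D$ is separating, and lets us define $\prec$.

A vertex lies in $F(P)$ iff it lies in $C\cap P$ and every big group that
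contains it and is properly contained in $P$ is open. This defines pools and
tokens. Call a petal $Q\subseteq P$ \emph{visible} from $P$ if its head lies in
$F(P)$. Then $K(P)$ consists of $F(P)$ and the tokens of the boxes of the
petals visible from $P$. By Lemma~\ref{arith-lemma}(2), we can therefore say
that the data form a $k$-certificate.

Assume that they do, and let $P,P'$ be members of a big group with neighborhood
$H$. The set $X=H\cup K(P)\cup K(P')$ is $(k+2)$-anchored at the hub $H$,
because $3x\le 2^{2^x}$. Since open groups are exposed, $X$ contains $X_Q$ for
each petal $Q$ visible from $P$ or $P'$. Name these petals by their heads, and
their boxes by their tokens. The following relations on $X$ are then definable:
\begin{itemize}
\item colors, adjacency, and the heads of $P$ and $P'$;
\item $x\in C_Q$; \ $x\in N(Q)$; \ $x\prec y$ in $X_Q$; \ $Q'$ is a member of
  an open group of $Q$;
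\item $x$ is a token of a box of $Q$ of a given kind; \ $x$ and $y$ are tokens
  of the same box; \ $y$ lies in the neighborhood of the box of $x$.
\end{itemize}
From this structure, $\code(P)$ and $\code(P')$ can be produced and compared in
logarithmic space. By Lemma~\ref{arith-lemma}(1), the comparison of codes is
definable.

To define a compatible order, arrange twins by the given order on their heads.
Two vertices are compared by applying the rules to the smallest petal that
contains both, or to the group of components if there is none. This involves no
recursion.

Finally, for twins $P$ and $P'$ we write out the $q$-round game on their two
structures, with a pair of quantifiers for each round. The only unbounded part
of the winning condition is that corresponding edges $e,e'$ satisfy the same
unary predicates. As $N(P)=N(P')$, this says that each $h\in N(P)$ is an end of
$e$ iff it is an end of $e'$.
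\end{proof}

\section{Constructing Sound Certificates}
\label{exist-sec}

In this section we prove Lemma~\ref{exist-lemma}. Let $T$ be any depth-first
forest of $G$.

\begin{claim}\label{sep-claim}
There is a separating set $D$.
\end{claim}

\begin{proof}
We show by induction that for each cone $S$ and each $U\subseteq N(S)$ there is
a set of edges with an end in $S$ that makes $\odd(S)=U$ and satisfies the
separation condition for all groups properly contained in $S$. Applying this to
the components proves the claim.

Let $s$ be the head of $S$, and consider the groups of cones headed by children
of $s$. If $h\in U$ is adjacent to $s$, take the edge $hs$. Otherwise assign
$h$ to one of these groups whose neighborhood contains it. Let $U_\Gamma$ be
the set assigned to $\Gamma=\{S_1,\dots,S_r\}$. If $\Gamma$ is not big,
prescribe for $S_2,\dots,S_r$ distinct singletons in $N(\Gamma)\setminus\{s\}$.
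If it is big, prescribe the empty set for each. For $S_1$, prescribe the
symmetric difference of $U_\Gamma\cup\{s\}$ and all these sets; it is the only
one that contains $s$. The edge sets given by induction are disjoint, and with
the edges $hs$ they form the required set.
\end{proof}

The next claim chooses $C_P$. It leaves a well-connected core, and guarantees
that each part removed has room to record its own type. Replacing large parts
behind small separators is familiar from protrusion replacement \cite{BFL}, and
the uncrossing step in the proof is the usual one for well-linked sets,
cf.~\cite{RS,Kor}. Define an increasing elementary function $t\ge\tau$ by
$$t(-1)=0,\qquad t(\kappa)=(\kappa+2)\,t(\kappa-1)+\kappa+\tau(\kappa).$$

\begin{claim}\label{core-claim}
For every graph $J$ and set $R$ of vertices there is a set $X\supseteq R$ with
these properties.
\begin{enumerate}
\item Every set $W$ cuts off at most $t(|W|)$ vertices of $X$ from $R$.
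\item If $N$ is the neighborhood of a component of $J-X$, then the components
  with neighborhood $N$ together contain a set $Y$ of $\tau(|N|)$ vertices such
  that every set $W$ cuts off at most $t(|W|)$ vertices of $Y$ from $R$.
\end{enumerate}
\end{claim}

\begin{proof}
A \emph{separation} is a pair $(A,B)$ of sets that cover the vertices, with
$R\subseteq B$ and no edge between $A\setminus B$ and $B\setminus A$. Its
\emph{order} is $|A\cap B|$. The set $A\cap B$ cuts off $A$ from $R$.
Conversely, the vertices cut off by a set $W$ form the first side of a
separation of order $|W|$. The \emph{torso} of $X$ is $J[X]$ with the
neighborhood of each component of $J-X$ turned into a clique. We start with all
vertices in $X$ and shrink $X$, maintaining the following.
\begin{quote}
$(*)$ For each separation $(A,B)$ of $J$, the torso has a separation of at most
the same order whose first side contains $A\cap X$.
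\end{quote}
Suppose that, in the torso, some set $N$ cuts off at least $t(|N|)$ vertices.
Choose one with $\kappa=|N|$ as small as possible. Consider the components of
the torso minus $N$ that avoid $R$, and let $Z$ be the union of those with
neighborhood exactly $N$. Each of the others is cut off by $N\setminus\{v\}$
for some $v\in N$. By minimality,
$$|Z|\ \ge\ t(\kappa)-\kappa-\kappa\,t(\kappa-1)\ =\ 2t(\kappa-1)+\tau(\kappa).$$
Replace $X$ by $X\setminus Z$. All new components of $J-X$ have neighborhood
$N$, and the new torso is the old one with $Z$ deleted and $N$ turned into a
clique.

To check $(*)$, let $(A,B)$ be a separation of the old torso, of order $\ell$.
Put $A_0=Z\cup N$, and let $B_0$ be the complement of $Z$ in the old torso.
Consider the separations
\begin{align*}
&(A\cup A_0,\ B\cap B_0), && (A\cap A_0,\ B\cup B_0),\\
&(A\cap B_0,\ B\cup A_0), && (B\cap A_0,\ A\cup B_0).
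\end{align*}
In each row the two orders add up to $\ell+\kappa$. The first sides of the two
separations on the right cover $A_0$, which has more than $2t(\kappa-1)$
vertices. So they cannot both have order less than $\kappa$, and one of the
separations on the left has order at most $\ell$. It has $N$ within one side.
After deleting $Z$ it is therefore a separation of the new torso, and its first
side contains $A\setminus Z$. This gives $(*)$.

Since $Z\ne\emptyset$, the process stops, and then (1) follows from $(*)$. For
(2), take a final component with neighborhood $N$, and consider the step that
created it. No later step removed a vertex of $N$, so all components created in
that step are final. They contain $Z$. Let $Y$ be any subset of $Z$ of size
$\tau(\kappa)$. If $|W|\ge\kappa$, then $|Y|\le t(|W|)$. If $|W|<\kappa$, use
$(*)$ and the minimality of $\kappa$ just before that step.
\end{proof}

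\paragraph{The certificate.} Take $D$ from Claim~\ref{sep-claim}. For each
petal $P$, apply Claim~\ref{core-claim} to $J_P$, with $R$ consisting of $N(P)$
and the head of $P$, and let $X_P$ be the result. This determines $C$, the
regions and the exposed groups. Going from smaller groups to larger ones,
declare an exposed group $\Gamma$ open iff $|F(\Gamma)|<\tau(|N(\Gamma)|)$. In
the pool of each box $Z$ we can now fix a \emph{reserve} of $\tau(|N(Z)|)$
vertices. For a region it is the set $Y$ of Claim~\ref{core-claim}(2), and for
a group it is arbitrary.

We choose the tokens going from smaller petals to larger ones. We ensure that
the type of each petal, in every compatible order, is a fixed function of its
code. Let $Z$ be a box of $P$. The compatible orders of $Z$ depend only on the
codes of smaller petals. By induction, twins among these petals have equal
types. So, by Lemma~\ref{comp-lemma}, all compatible orders give $Z$ the same
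type. If this type has number $j$, put $j$ vertices of the reserve of $Z$ into
$M$. As pools are disjoint, the codes of smaller petals do not change.

Now partition $P$ into $C_P$, its boxes and the members of its open groups. The
code of $P$ determines the skeleton of this partition. It determines the types
of the boxes through their numbers of tokens, and those of the members through
their codes. By Lemma~\ref{comp-lemma} it determines the type of $P$, which
completes the induction. Thus twins have equal types, and every box has a
token. It remains to show that the kernels are anchored.

\begin{claim}\label{open-claim}
There is a nondecreasing elementary function $g\ge\tau$ such that
$|K(\Gamma)|\le g(|N(\Gamma)|)$ for every open group $\Gamma$.
\end{claim}

\begin{proof}
Let $d=|N(\Gamma)|$ and $x=d+\tau(d)$, so that
$|F(\Gamma)\cup N(\Gamma)|\le x$. A box that contributes tokens to $K(\Gamma)$
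is determined by the head of its petal, which lies in $F(\Gamma)$, by its kind,
and by its neighborhood, which is a subset of $F(\Gamma)\cup N(\Gamma)$. So we
can take $g(d)=x+x\,2^{x+1}\tau(x)$.
\end{proof}

\begin{claim}\label{anchor-claim}
Let $W\subseteq V$, and put $\kappa=|W|$, $y=t(\kappa+1)$ and
$b=(\kappa+1)y+2^{y+1}g(y)$. For each petal $P$, the number of vertices of
$K(P)$ that $W$ cuts off from $N(P)$ is at most $b\,(|W\cap P|+1)$. If
$N(P)\not\subseteq W$, it is at most $b\,|W\cap P|$.
\end{claim}

\begin{proof}
We use induction on $P$, and write $H=N(P)$ and $L=L_P$. Let $W_0$ consist of
$W\cap(L\cup H)$ and of the neighborhoods of those groups of $P$ all of whose
members meet $W$. These groups are big, so $|W_0|\le\kappa$. Let $B$ be the set
of vertices that $W_0$ cuts off from $H$ in $J_P$.

A vertex of $J_P$ outside $B$ is joined to $H$ in $G-W$. Indeed, take a path to
$H$ in $J_P-W_0$. An edge of it that is not in $G$ joins two vertices of some
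$N(\Gamma)\setminus W_0$. Then some member of $\Gamma$ avoids $W$, and the edge
can be replaced by a path through this member.

Call an exposed group $\Gamma$ of $P$ \emph{free} if
$N(\Gamma)\not\subseteq B$. Then $N(\Gamma)\not\subseteq W$, and some member of
$\Gamma$ avoids $W$. Through this member, every vertex of
$N(\Gamma)\setminus W$ is joined to $H$ in $G-W$. So if a vertex of a member
$P'\in\Gamma$ is cut off from $H$, it is cut off from $N(P')$. Moreover
$K(P)\cap P'\subseteq K(P')$, whether $\Gamma$ is open or a box. By induction,
$P'$ contains at most $b\,|W\cap P'|$ of the vertices that we are counting.

The remaining vertices to be counted are of three sorts. To bound them we use
Claim~\ref{core-claim}, noting that $W_0$ together with the head of $P$ cuts
off $B$ from $R$.
\begin{itemize}
\item Vertices of $C_P\cap B$. We have $|X_P\cap B|\le y$.
\item Vertices in regions and exposed groups whose neighborhood lies in
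  $X_P\cap B$. There are at most $2^{y+1}$ such regions and groups. Each
  contains at most $g(y)$ vertices of $K(P)$, by Claim~\ref{open-claim} or by
  the size of its reserve.
\item Tokens in $B$ of regions whose neighborhood does not lie in $B$. The
  component of $J_P-X_P$ that contains such a token must meet $W_0$. So there
  are at most $\kappa$ such regions, and each has at most $y$ tokens in $B$.
\end{itemize}
Together these are at most $b$ vertices. This proves the first bound. It also
proves the second, unless $W\cap P$ is contained in the free groups. In that
case $W_0=W\cap H$. The graph $J_P[L]$ is connected, and in $J_P$ each vertex
of $H$ has a neighbor in $L$. So if $H\not\subseteq W$, then
$B\cap L=\emptyset$. The neighborhood of each region and each group of $P$
meets $L$, so there are no vertices of the three sorts.
\end{proof}

By Claim~\ref{anchor-claim}, a set of size $\kappa$ cuts off at most
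$(\kappa+1)b$ vertices of $K(P)$ from $N(P)$. This is an explicit elementary
function of $\kappa$ that depends only on $q$ and the number of colors. So we
can compute a $k$ such that it is bounded by $\tow(k,\kappa)$, and we have
constructed a sound $k$-certificate. This proves Lemma~\ref{exist-lemma}, and
with it Theorem~\ref{main-thm}.

\paragraph{Final remarks.} The results extend to formulae with free variables,
since their values can be treated as further colors of $G_\A$. The syntax in
Corollary~\ref{syntax-cor} is the image of an algorithm, and its sentences
still mention the order. It would be pleasant to replace it by a natural family
of quantifiers, as Courcelle did for trees. We have not settled the case of
plain MSO over dense structures: the proof needs sets of edges to guess both
the forest and the disjoint paths. Nor does it give an effective syntax for
order-invariant FO, because $\phi^*$ uses set quantifiers even when $\phi$ does
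not.

\appendix

\section{A proof of Lemma~\ref{arith-lemma}}

We start with (1). Let $H$ be a hub and let $X$ be $k$-anchored at $H$, where
we may assume $k\ge1$. Put $n=|X|$. The formulae below have $H$ and $X$ as
parameters and do not depend on the graph. We may assume that $n$ exceeds any
computable constant, since structures of bounded size can be handled in FO.

\paragraph{Comparing cardinalities is enough.} Suppose that $|Y|=|Y'|$ is
definable for subsets of an ordered set, and identify this set with an initial
segment of $\mathbb N$. Then addition is definable. So is the set of squares,
as the set whose successive gaps are $1,3,5,\dots$. From these, multiplication
and the binary digits of a number are FO-definable \cite{Sch}.

If this is available on $X$, then for fixed $c$ a subset of $X$ can encode a
sequence of $\lceil\sqrt n\,\rceil+1$ tuples from $X^c$. In a definable graph
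on $X^c$, a formula for paths of length at most $\ell$ thus gives one for paths
of length at most $\ell\lceil\sqrt n\,\rceil$. After $2c$ rounds we have the
transitive closure; this is the argument of \cite{Nep}. Over ordered
structures, FO with transitive closure expresses every logspace property
\cite{Imm}. So it suffices to define $|Y|=|Y'|$ for all $Y,Y'\subseteq X$.

\paragraph{Scales.} A \emph{scale} is a definable nonempty family of subsets of
$X$, closed under subsets, such that equality of cardinalities is definable for
its members. It has \emph{bound} $f$ if, for all $s\ge1$, each subset of $X$
with at least $f(s)$ elements contains a member of size $s$.

The sets $I\subseteq X$ with $r_H(I)=|I|$ form a scale with bound
$\tow(k,\cdot)$. The bound holds because $X$ is $k$-anchored. To compare two
members, guess disjoint paths from each of them to $H$, with sets of ends $U$
and $U'$. As $H$ is a hub, $|U|=|U'|$ holds iff one can choose some components
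of $G-H$, and from each of them one edge to $U\setminus U'$ and one edge to
$U'\setminus U$, so that each vertex of the symmetric difference is used
exactly once.

A scale allows us to run \emph{counters}. Let $B_1<\dots<B_m$ be blocks of
elements of $X$, given by their union and their last elements. Suppose that
each contains a member of size $s$, where $s$ is given as the size of some
member. Guess such a member in each block, and a subset of it, read as an
$s$-bit number. Two bits have the same position iff their sets of predecessors
in the respective members have equal size. So a formula can check that the
first block holds $1$ and that each further block holds the next number modulo
$2^s$. Hence it can refer to the bits of $j\bmod 2^s$ at the block $B_j$.

\paragraph{From a tower to a square.} We use counters repeatedly, in the manner
of \cite{Sto}. Let $\I$ be a scale with bound $f$. Let $\I^+$ consist of
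$\emptyset$ and the sets $\{y_1<\dots<y_m\}$ such that, for some $s$ with
$m<2^s$, each of the intervals $[\min X,y_1],(y_1,y_2],\dots,(y_{m-1},y_m]$ of
$X$ contains a member of $\I$ of size $s$. This family is closed under subsets.
A counter on these intervals tests $m<2^s$, by never holding $0$, and its last
value is $m$. Two such values can be compared bit by bit. So $\I^+$ is a scale.
It has bound
$$f^+(m)=m\cdot f(\lfloor\log m\rfloor+1),$$
as one sees by cutting a set of this size into $m$ equal consecutive parts and
taking their last elements.

Suppose that $f(s)\le\tow(j,s)$ for large $s$, where $j\ge1$, and put
$\ell=\lfloor\log m\rfloor+1$. For large $m$ we get
$$f^{++}(m)\ \le\ m\,\ell\cdot\tow(j,\log\ell+1)\ =\ m\,\ell\cdot\tow(j-1,2\ell).$$
For large $m$ this is at most $\tow(j-1,m)$ if $j\ge2$, and at most $m^2$ if
$j=1$. After $2k$ applications we therefore have a scale whose bound is at most
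$s^2$ for all $s\ge s_0$, where $s_0\ge6$ is computable from $k$. Add to it all
sets of size at most $s_0$, and call the resulting scale $\I$. It has the
following property.
\begin{quote}
$(\dagger)$ If the largest member of $\I$ contained in $Y\subseteq X$ has size
$s$, then $|Y|<2^s$.
\end{quote}
Indeed, if $s<s_0$ then $|Y|=s$, and otherwise $|Y|<(s+1)^2\le2^s$.

\paragraph{Small sets.} Guess a member $R\in\I$ of maximum size, and let
$b=\lfloor|R|^{1/3}\rfloor$. Since $n<(|R|+1)^2$, we may assume $n<2^b$. All
subsets of $R$ belong to $\I$, so $R$ carries addition and multiplication.
Hence we can define $b$, represent numbers up to $b$ by initial segments of
$R$, and quantify over subsets of $\{1,\dots,b\}^3$.

Let $Y\subseteq X$. For $1\le s\le b$, cut $Y$ greedily from the left into
\emph{$s$-blocks}, each being the shortest interval of $Y$ that starts after
the previous block and contains a member of $\I$ of size $s$. What is left at
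the end contains no such member. Let $c_s(y)$ be the number of $s$-blocks that
end at or before $y$. The \emph{address} of $y\in Y$ is the set
$$\{(s,i)\mid 1\le i\le s\le b,\ \text{the $i$th bit of }
c_s(y)\bmod 2^s\text{ is }1\}.$$
Membership in the address is definable by means of counters.

If $|Y|\le b$, then different elements $y<y'$ of $Y$ have different addresses.
To see this, let $s$ be the size of a largest member of $\I$ in
$I=Y\cap(y,y']$, so that $1\le s\le b$. Some $s$-block ends in $I$. Otherwise
$I$ would lie in a block without its last element, or in the part left at the
end, and neither contains a member of size $s$. By $(\dagger)$ we get
$$0<c_s(y')-c_s(y)\le|I|<2^s.$$

Consequently, for $m\le b$ and arbitrary $Y\subseteq X$, we have $|Y|=m$ iff
the elements of $Y$ have distinct addresses and some subset of
$\{1,\dots,m\}\times\{1,\dots,b\}^2$ lists exactly these addresses, without
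repetition, in its $m$ rows. A formula can say this. So the subsets of $X$ of
size at most $b$ form a scale.

\paragraph{All sets.} Cut each of $Y$ and $Y'$ into consecutive blocks of size
$b$ and a remainder of smaller size. There are fewer than $2^b$ blocks, so
counters for the last scale give their exact numbers. Now $|Y|=|Y'|$ iff these
numbers agree and the remainders have equal size. This proves (1).

\medskip
For (2), call $Y$ \emph{violating} if $|Y|>\tow(k,r_H(Y))$. Equivalently,
$|Y|>\tow(k,|I|)$ for all $I\subseteq Y$ with $r_H(I)=|I|$. By (1), some
formula tests this correctly whenever $Y$ is $(k+1)$-anchored at $H$. Our
formula says that no $Y\subseteq X$ passes the test. If $X$ is $k$-anchored,
then the test is correct on all its subsets, and none passes. Otherwise, take a
minimal violating $Y\subseteq X$. Its proper subsets are not violating, and
$$|Y|\le\tow(k,r_H(Y))+1\le\tow(k+1,r_H(Y)).$$
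So $Y$ is $(k+1)$-anchored, and it passes the test. \qed

\end{document}
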